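\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
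\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Segre cones at Eisenstein points of the Hilbert eigenvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Betina, Dimitrov and Shih on the geometry of the Hilbert cuspidal eigenvariety at a weight one Eisenstein series with a single irregular prime above $p$. The proof counts the generators of two modules and uses no deformation ring. It also identifies the singularities: they are products of a plane with the cone over a Segre variety.
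\end{abstract}
\maketitle

\section*{Introduction}

Much of what is known about the Coleman--Mazur eigencurve \cite{CM} in weight one comes from comparing its local rings with Galois deformation rings. Bella\"iche and Dimitrov \cite{BD} did so at $p$-regular cusp forms, and Betina, Dimitrov and Pozzi \cite{BDP} at the Eisenstein series which are $p$-adically cuspidal (see \cite{Ma} for integral refinements). Over a totally real field, the cuspidal deformations of such Eisenstein series underlie the proof of the Gross--Stark conjecture \cite{DDP,DKV}. Betina, Dimitrov and Shih \cite{BDS} found that their geometry depends on the local degree of the irregular prime. The purpose of this note is to simplify the proof of that result.

Fix an odd prime $p$ and a totally real field $F$ of degree $d$. Write $\Sigma_p$ for the set of primes of $F$ above $p$, and $d_v=[F_v:\Q_p]$ for $v\in\Sigma_p$. Consider finite order Hecke characters $\phi_1,\phi_2$ of $F$, with $\phi_1$ unramified above $p$ and $\phi=\phi_1^{-1}\phi_2$ totally odd. Call $v\in\Sigma_p$ \emph{irregular} if $\phi$ is trivial on the decomposition group at $v$. Let $f$ be the $p$-stabilization of the weight one Eisenstein series $E_1(\phi_1,\phi_2)$ on which each $U_v$ acts by $\phi_1(v)$.

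When an irregular prime exists, $f$ is $p$-adically cuspidal. It is then a point of the parallel weight cuspidal eigencurve $\cC_{\cusp}$, and of the cuspidal eigenvariety $\cE\supset\cC_{\cusp}$ of Andreatta, Iovita and Pilloni \cite{AIP}. As in \cite{BDS}, the tame level is that of $f$ and the weights are twisted by the restriction of $\phi$ to $(\cO_F\otimes\Z_p)^\times$. The weight maps
\[
\sw:\cC_{\cusp}\to\cW^{\parallel},\qquad \kappa:\cE\to\cW\times\cW^{\parallel}
\]
have smooth targets, of dimensions $1$ and $d+1$. The following is \cite[Thm.~A]{BDS}.

\begin{theoremletter}\label{thmA}
Suppose that Leopoldt's conjecture holds for $F$ and $p$, and that exactly one prime $\gp\in\Sigma_p$ is irregular.
\begin{enumerate}
\item For $d_\gp=1$, the local ring of $\cE$ at $f$ is regular and that of $\cC_{\cusp}$ is a complete intersection.
\item For $d_\gp=d-1$, both $\kappa$ and $\sw$ are \'etale at $f$.
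\item For $d_\gp=d$, the point $f$ is smooth on $\cE$ and on $\cC_{\cusp}$. Each of $\kappa$ and $\sw$ is \'etale at $f$ exactly when the invariants \eqref{eq:L} satisfy $\sL(\phi)+\sL(\phi^{-1})\ne0$.
\item For $2\leqslant d_\gp\leqslant d-2$, no irreducible component of $\cE$ through $f$ has a factorial local ring at $f$, and $f$ is singular on both $\cE$ and $\cC_{\cusp}$.
\end{enumerate}
\end{theoremletter}

In \cite{BDS}, parts (i) and (iv) rest on a functor of nearly-ordinary deformations of a non-split extension of $\phi_2$ by $\phi_1$. One proves that it is representable, bounds its tangent space through the cohomology of the adjoint representation, and constructs a lattice in the modular Galois representation. This gives an $R=T$ theorem in case (i). In case (iv) the same deformation ring is used to show that no such lattice exists, and a second argument by contradiction excludes factoriality.

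We avoid these steps by writing down the local ring. Let $K$ be a sufficiently large finite extension of $\Q_p$. For $r,s\geqslant1$ put
\[
R_{r,s}=K[\![Y_1,Y_2,\ Z_{ij}:1\leqslant i\leqslant r,\ 1\leqslant j\leqslant s]\!]\big/(Z_{ij}Z_{kl}-Z_{il}Z_{kj}).
\]
This is the completion at the origin of the product of a plane with the cone over the Segre embedding of $\mathbf{P}^{r-1}\times\mathbf{P}^{s-1}$.

\begin{theoremletter}\label{thmB}
Under the hypotheses of Theorem~\ref{thmA}, suppose that $d_\gp<d$. Then
\[
\widehat{\cO}_{\cE,f}\simeq R_{d_\gp,\,d-d_\gp},
\]
and $\cO_{\cC_{\cusp},f}$ is the quotient of $\cO_{\cE,f}$ by a regular sequence of length $d$.
\end{theoremletter}

Parts (i) and (iv) can be read off from this presentation. It also gives information not contained in \cite{BDS}. In case (iv), a single component of $\cE$ passes through $f$. It is normal and Cohen--Macaulay there, its tangent space has dimension $d_\gp(d-d_\gp)+2$, and it is Gorenstein at $f$ if and only if $2d_\gp=d$ (see \cite[\S7.3]{BH} for these properties of determinantal rings).

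Here is the idea. Let $\bB$ and $\bC$ be the modules over $\cT=\cO_{\cE,f}$ spanned by the upper right and lower left entries of the Galois representation, and let $y$ be the slope of the nearly-ordinary line at $\gp$. A diagonal change of basis rescales $y$ and $\bC$ by the same factor, which suggests enlarging $\bC$ to $\bD=\bC+\cT y$. By class field theory, $\bB$ has $d_\gp$ generators $b_i$ and $\bD$ has $d-d_\gp$ generators $c_j$. By Leopoldt's conjecture, the products $b_ic_j$ and two further elements generate the maximal ideal of $\cT$. Hence $\widehat\cT$ is a quotient of $R_{d_\gp,d-d_\gp}$. The latter is a domain of dimension $d+1=\dim\cT$, so the two rings coincide.

The use of $\bB$ and $\bC$ goes back to Ribet \cite{Ri} and Wiles \cite{Wi}, and we follow the formulation of Bella\"iche and Chenevier \cite{BC06,BC09}. Bella\"iche \cite{Be} used such modules to find non-factorial points on unitary eigenvarieties. Segre cones are familiar as local models for moduli of semisimple representations \cite{LP}. The local analysis of $\bB$ comes from \cite[\S4]{DDP} and \cite[\S4]{DKV}. The results of \S\ref{sec:coh} are known \cite{Gr,DDP}, \cite[\S3.1]{BDS}. The relations between $y$, $\bB$ and $\bC$ appear in \cite[\S4.1, \S4.3]{BDS}, and our \S\ref{sec:etale} is a shortened form of the tangent computation made there and in \cite{BDP}. What is new is the module $\bD$ and the presentation that it yields.

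All these intermediate statements are proved below. Apart from class field theory and commutative algebra, we quote only the Baker--Brumer theorem and the general properties of Hida families listed in \S\ref{sec:input}. The results of \cite{BDS} on the Eisenstein congruence ideal are neither used nor reproved.

\subsection*{General notation}
The hypotheses of Theorem~\ref{thmA} are in force throughout, and $\gq$ always denotes an element of $\Sigma_p\setminus\{\gp\}$. We write $\rG_F\supset\rG_v\supset\rI_v$ for the absolute Galois group and its decomposition and inertia subgroups at $v$, and we fix a complex conjugation $\tau\in\rG_F$. Let $H$ be the CM field cut out by $\phi$. All rigid spaces are taken over $K$, which is assumed to contain the values of $\phi_1,\phi_2$ and all conjugates of $H$. We normalize $\log_p$ by $\log_p(p)=0$.

Cohomology and homomorphisms of Galois groups are continuous. Local reciprocity identifies $\Hom(\rG_v,K)$ with $\Hom(F_v^\times,K)$. Let $\eta\in\Hom(\rG_F,K)$ be the logarithm of the cyclotomic character, with its sign chosen so that $\eta_{|\rG_v}=\log_p\circ\rN_{F_v/\Q_p}$ for $v\in\Sigma_p$. It is ramified at every $v\in\Sigma_p$, and Leopoldt's conjecture says that $\Hom(\rG_F,K)=K\eta$.

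\section{Hilbert eigenvarieties and their Galois representations}

This section recalls the formal properties of $\cE$ near an ordinary point and compares $\cE$ with $\cC_{\cusp}$.

\subsection{Nearly-ordinary families}\label{sec:input}
Let $\cT$ and $\cT^{\cusp}$ be the local rings of $\cE$ and $\cC_{\cusp}$ at $f$. We do not complete them. Let $\gm$ be the maximal ideal of $\cT$, so that $\cT/\gm=K$. The local ring $\varLambda$ of $\cW\times\cW^\parallel$ at $\kappa(f)$ is regular of dimension $d+1$. The ideal $\ga\subset\varLambda$ of the parallel weights is generated by $d$ members of a regular system of parameters.

A map from $\rG_F$ to a finite $\cT$-module $N$ is called continuous if its image in each finite dimensional $K$-vector space $N/\gm^nN$ is continuous. By the Artin--Rees lemma, this can be tested after embedding $N$ in another finite module. We use the following standard facts.

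\begin{enumerate}[label=\textbf{(E\arabic*)}]
\item\label{E1} The ring $\cT$ is reduced and acts faithfully on a non-zero finite free $\varLambda$-module $M$. In particular it is finite over $\varLambda$ and has dimension $d+1$, and its total ring of fractions $\bL$ is a finite product of fields. The image of $\cT$ in $\End(M/\ga M)$ is $\cT^{\cusp}$.
\item\label{E2} There is a representation $\rho:\rG_F\to\GL_2(\bL)$, irreducible over each factor of $\bL$, whose trace is a continuous $\cT$-valued lift of $1+\phi$. For each $v\in\Sigma_p$ there is a $\rG_v$-stable line in $\bL^2$ such that $\rG_v$ acts on the quotient by a continuous character $\chi_v:\rG_v\to1+\gm$.
\item\label{E3} The values of $\tr\rho$ and of the $\chi_v$ generate the $\varLambda$-algebra $\cT$. The characters $\det\rho$ and $\chi_{v|\rI_v}$ take values in $\varLambda$. The elements $\chi_v(g)-1$, for $v\in\Sigma_p$ and $g\in\rI_v$, generate $\ga$. Together with the values of $\det\rho-\phi$, they generate the maximal ideal of $\varLambda$.
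\end{enumerate}

In \ref{E1}, $M$ is the stalk at $f$ of the module of cuspidal families. The assertion is the definition of the eigenvarieties \cite{Bu}, combined with the reducedness criterion of \cite[\S3]{Ch} and the fact that cuspidal families are projective over the weight space and compatible with specialization \cite[\S\S3--5]{AIP}. The last two properties are unaffected by the twist, which consists of a pull-back of weights followed by taking invariants under a finite group.

In \ref{E2}, $\rho\otimes\phi_1$ is the representation of Wiles \cite[\S2]{Wi} and Hida \cite[Thm.~I]{Hi}. Its Frobenius traces are the Hecke operators $T_{\mathfrak l}$, the value of $\phi_1\chi_v$ at a uniformizer is $U_v$, and the weight is read off from $\det\rho$ and the $\chi_{v|\rI_v}$. This gives \ref{E3}.

A \emph{tangent vector} is a $K$-linear derivation $\partial:\cT\to K$, or equivalently a linear form on $\gm/\gm^2$. Since $2\det\rho(g)=\tr\rho(g)^2-\tr\rho(g^2)$, it follows from \ref{E3} that
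\begin{equation}\label{eq:vanish}
\partial\tr\rho=0\ \text{ and }\ \partial\chi_v=0\text{ for all }v\in\Sigma_p\quad\Longrightarrow\quad\partial=0.
\end{equation}

\subsection{Restriction to parallel weights}
A priori the surjection $\cT/\ga\cT\to\cT^{\cusp}$ may have a nilpotent kernel. The next lemma will rule this out.

\begin{lemma}\label{lem:parallel}
Suppose that $\cT$ is Cohen--Macaulay and that $\cT_\cP$ is regular for every prime $\cP\ne\gm$ containing $\ga$. Then $\ga\cT$ is generated by a regular sequence of length $d$, and $\cT^{\cusp}=\cT/\ga\cT$.
\end{lemma}

\begin{proof}
A regular system of parameters of $\varLambda$ is a regular sequence on both $\cT$ and $M$. This gives the first claim. It also shows that $\cT/\ga\cT$ has depth one and that $M$ is a maximal Cohen--Macaulay $\cT$-module. For $\cP$ as in the statement, $M_\cP\ne0$ is then free over $\cT_\cP$ by the Auslander--Buchsbaum formula, so $(\cT/\ga\cT)_\cP$ acts faithfully on $(M/\ga M)_\cP$. The kernel of $\cT/\ga\cT\to\cT^{\cusp}$ therefore has finite length. It vanishes because the depth is positive.
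\end{proof}

\section{$\sL$-invariants and Galois cohomology}\label{sec:coh}

Let $\psi$ be either $\phi$ or $\phi^{-1}$. In this section we describe $\rH^1(F,\psi)$ and its restriction to $\rG_\gp$.

\subsection{Logarithms of a $\gp$-unit}
Put $\Delta=\Gal(H/F)$. The prime $\gp$ splits completely in $H$. Let $w_0\mid\gp$ be the prime of $H$ corresponding to the choice of $\rG_\gp$, so that $H\subset H_{w_0}=F_\gp$. Choose a generator $u\in H^\times$ of a positive power of $w_0$. As in \cite{Gr,DDP,BDS}, set
\begin{equation}\label{eq:L}
u_\psi=\sum_{g\in\Delta}g^{-1}(u)\otimes\psi(g)\in H^\times\otimes K,\qquad
\sL(\psi)=-\frac{\log_p\rN_{F_\gp/\Q_p}(u_\psi)}{\ord_{w_0}(u_\psi)}.
\end{equation}
Here logarithms and valuations are extended by $K$-linearity.

The Baker--Brumer theorem \cite{Br} states that $p$-adic logarithms of non-zero algebraic numbers which are linearly independent over $\Q$ remain so over $\overline\Q$. Consequently, a $\overline\Q$-linear relation between such logarithms stays true when a $\Q$-linear form is applied to its coefficients.

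\begin{lemma}\label{lem:baker}
One has $\sL(\psi)\ne0$, and $\log_p\sigma(u_\psi)\ne0$ for every embedding $\sigma:H\to K$.
\end{lemma}

\begin{proof}
Let $n:H^\times\to K^\times$ be either $\rN_{F_\gp/\Q_p}$ or $\sigma$. In both cases $n$ is a product of embeddings of $H$. Suppose that $\log_p n(u_\psi)=0$. Put $m_g=\mathrm{Tr}_{\Q(\psi)/\Q}\,\psi(g)\in\Z$ and $x=\prod_{g\in\Delta}g^{-1}(u)^{m_g}$. By Baker--Brumer, $\log_p n(x)=0$, so a positive power of $n(x)$ lies in $p^{\Z}$.

As $m_{\tau g}=-m_g$, we have $x\,\tau(x)=1$. Thus $x$ has absolute value $1$ in every complex embedding, and so does $n(x)$. It follows that $n(x)$ is a root of unity. In both cases this forces $\ord_{w_0}(x)=0$, whereas $\ord_{w_0}(x)=m_1\ord_{w_0}(u)>0$.
\end{proof}

\subsection{Cohomology of a totally odd character}
For $v\in\Sigma_p$, let $\rH^1_v(\psi)\subset\rH^1(F,\psi)$ be the space of classes unramified at all primes of $\Sigma_p\setminus\{v\}$. Since $\psi$ is trivial on $\rG_\gp$, every class restricts to a homomorphism $\rG_\gp\to K$.

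\begin{prop}\label{prop:coh}\leavevmode
\begin{enumerate}
\item The space $\rH^1_\gp(\psi)$ has dimension $d_\gp$, and restriction to $\rI_\gp$ is injective on it.
\item The kernel of $\rH^1(F,\psi)\to\Hom(\rG_\gp,K)$ has dimension $\max(d-d_\gp-1,0)$.
\item If a class in $\rH^1_\gp(\psi)$ restricts to $\lambda\eta+\nu\ord_\gp$ on $\rG_\gp$, with $\lambda,\nu\in K$, then $\nu=\lambda\sL(\psi)$.
\end{enumerate}
\end{prop}

\begin{proof}
By inflation-restriction and class field theory, $\rH^1(F,\psi)$ is the space of continuous homomorphisms $\xi=(\xi_w)_w:\mathbf{A}_H^\times/H^\times\to K$ with $\xi\circ g=\psi(g)\xi$ for all $g\in\Delta$. Such a $\xi$ kills the archimedean components and the local units away from $p$. In particular
\begin{equation}\label{eq:rec}
\textstyle\sum_{w\mid p}\xi_w(u)=0.
\end{equation}
The class group being finite, restriction to $U=(\cO_H\otimes\Z_p)^\times$ identifies $\rH^1(F,\psi)$ with the space of continuous $\psi$-equivariant homomorphisms $U\to K$ which kill $\cO_H^\times$. The last condition is automatic, because $\psi(\tau)=-1$ and $\tau$ fixes a subgroup of finite index in $\cO_H^\times$. The logarithm identifies an open subgroup of $U$ with a lattice in $\prod_{v\in\Sigma_p}H\otimes_FF_v$, and the factor at $v$ is free of rank $d_v$ over $\Q_p[\Delta]$. Hence
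\[
\rH^1(F,\psi)=\bigoplus_{v\in\Sigma_p}\rH^1_v(\psi),\qquad\dim\rH^1_v(\psi)=d_v,
\]
and every non-zero class in $\rH^1_v(\psi)$ is ramified at $v$. This proves (i).

The classes unramified at $\gp$ form a space of dimension $d-d_\gp$, and they restrict to multiples of $\ord_\gp$. For (ii) we must therefore show, when $d_\gp<d$, that one of them has non-zero restriction. Take $\sigma:H\to K$ inducing a prime above some $\gq$, and let $\xi\in\rH^1_\gq(\psi)$ be given on $U$ by $\sum_g\psi(g)\log_p\circ\,\sigma\circ g^{-1}$. By \eqref{eq:rec} and Lemma~\ref{lem:baker}, $\xi_{w_0}(u)=-\log_p\sigma(u_\psi)\ne0$.

Finally, $\xi_{gw_0}(u)=\psi(g)\xi_{w_0}(g^{-1}u)$ for every $\xi$. So for $\xi\in\rH^1_\gp(\psi)$ the relation \eqref{eq:rec} reads $\xi_{w_0}(u_\psi)=0$, which gives (iii).
\end{proof}

\section{Local structure of the eigenvariety}

We now prove Theorems~\ref{thmA} and~\ref{thmB}. Put $r=d_\gp$ and $s=\max(d-d_\gp,1)$.

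\subsection{Generators of the off-diagonal modules}
Since $\det\rho(\tau)$ is a square root of $1$ in $\cT$ lifting $\phi(\tau)$, it equals $-1$. Choose a basis $(e_1,e_2)$ of $\bL^2$ in which
\[
\rho(\tau)=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\text{and write}\qquad
\rho=\begin{pmatrix}a_1&b\\c&a_2\end{pmatrix}.
\]
The entries $a_1(g)$ and $a_2(g)$ are $\frac12(\tr\rho(g)\pm\tr\rho(\tau g))$. So $a_1$ and $a_2$ are continuous $\cT$-valued lifts of $1$ and $\phi$. Let $\bB,\bC\subset\bL$ be the $\cT$-modules spanned by $b(\rG_F)$ and $c(\rG_F)$. We have $\bB\bC\subset\gm$, because
\begin{equation}\label{eq:bc}
b(g)c(h)=a_1(gh)-a_1(g)a_1(h)=a_2(hg)-a_2(h)a_2(g).
\end{equation}

By irreducibility, neither $b$ nor $c$ vanishes identically in any factor of $\bL$. Choose $h_1,\dots,h_n$ such that the $c(h_j)$ generate the unit ideal of $\bL$. Then $x\mapsto(xc(h_j))_j$ embeds $\bB$ in $\cT^n$. Thus $\bB$ is finite over $\cT$, and $b$ is continuous by \eqref{eq:bc}. The same holds for $\bC$ and $c$.

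The formulas $b(gh)=a_1(g)b(h)+b(g)a_2(h)$ and $c(gh)=c(g)a_1(h)+a_2(g)c(h)$ now give linear maps
\begin{equation}\label{eq:ribet}
\begin{aligned}
\Hom_\cT(\bB,K)&\hookrightarrow\rH^1(F,\phi^{-1}),&\ell&\mapsto[\phi^{-1}\cdot(\ell\circ b)],\\
\Hom_\cT(\bC,K)&\hookrightarrow\rH^1(F,\phi),&\ell&\mapsto[\ell\circ c].
\end{aligned}
\end{equation}
They are injective: these cocycles vanish at $\tau$, and a coboundary vanishing at $\tau$ is zero.

\begin{lemma}\label{lem:B}
The module $\bB$ is spanned by $b(\rI_\gp)$ and can be generated by $r$ elements. Moreover $\chi_\gq\equiv a_1\pmod{\bB\bC}$ on $\rG_\gq$, for every $\gq$.
\end{lemma}

\begin{proof}
The group $\rG_\gq$ acts on its stable line through $\theta=\chi_\gq^{-1}\det\rho$, which lifts $\phi$. For $g,h\in\rG_\gq$, the operator $\rho(h)-\chi_\gq(h)$ maps $\bL^2$ into that line, so $(\rho(g)-\theta(g))(\rho(h)-\chi_\gq(h))=0$. (This way of expressing ordinarity is used in \cite{CS}.) The first row of this identity is
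\begin{align*}
(a_1(g)-\theta(g))\,(a_1(h)-\chi_\gq(h))&=-b(g)\,c(h),\\
(a_1(g)-\theta(g))\,b(h)&=-b(g)\,(a_2(h)-\chi_\gq(h)).
\end{align*}
As $\gq$ is regular, we can fix $g\in\rG_\gq$ with $\phi(g)\ne1$. Then $a_1(g)-\theta(g)$ is a unit, and the first equation gives the congruence.

By the second equation, for any $\ell\in\Hom_\cT(\bB,K)$ the restriction of $\ell\circ b$ to $\rG_\gq$ is a multiple of $\phi-1$. The class attached to $\ell$ in \eqref{eq:ribet} is thus trivial on every $\rG_\gq$, and so lies in $\rH^1_\gp(\phi^{-1})$. By Proposition~\ref{prop:coh}(i), $\dim\Hom_\cT(\bB,K)\leqslant r$ and no non-zero $\ell$ kills $b(\rI_\gp)$. Nakayama's lemma concludes the proof.
\end{proof}

In particular $b(\rI_\gp)$ does not vanish in any factor of $\bL$. Hence the $\rG_\gp$-stable line differs from the line of $e_2$ in every factor, and it is spanned by $e_1+ye_2$ for some $y\in\bL$. The row vector $(y,-1)$ kills this line, so $(y,-1)\rho(g)=\chi_\gp(g)(y,-1)$ for $g\in\rG_\gp$. In other words,
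\begin{equation}\label{eq:p}
y\,b=a_2-\chi_\gp\qquad\text{and}\qquad c=y\,(a_1-\chi_\gp)\qquad\text{on }\rG_\gp.
\end{equation}
We set
\[
\bD=\bC+\cT y\qquad\text{and}\qquad\cJ=\bB\bD=\bB\bC+y\bB.
\]

\begin{lemma}\label{lem:D}
The module $\bD$ can be generated by $s$ elements, and $\cJ$ is an ideal contained in $\gm$. If $d_\gp\geqslant d-1$, then $\bC\subset\gm y$.
\end{lemma}

\begin{proof}
On $\rG_\gp$ the functions $a_1$, $a_2$ and $\chi_\gp$ are all congruent to $1$ modulo $\gm$. So \eqref{eq:p} gives $c(\rG_\gp)\subset\gm y$ and $y\,b(\rG_\gp)\subset\gm$. By Lemma~\ref{lem:B} we get $y\bB\subset\gm$, whence $\cJ\subset\gm$.

Let $\bC_\gp\subset\gm y$ be the $\cT$-span of $c(\rG_\gp)$. By \eqref{eq:ribet}, $\Hom_\cT(\bC/\bC_\gp,K)$ embeds in the kernel of $\rH^1(F,\phi)\to\Hom(\rG_\gp,K)$, which has dimension $s-1$ by Proposition~\ref{prop:coh}(ii). Thus $\bC$ is generated by $\bC_\gp$ and $s-1$ further elements. These elements and $y$ generate $\bD$. If $d_\gp\geqslant d-1$, then $s=1$ and $\bC=\bC_\gp$.
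\end{proof}

\begin{lemma}\label{lem:tangent}
Let $\partial$ be a tangent vector which kills $\bB\bC$.
\begin{enumerate}
\item There are unique $\lambda,\mu\in K$ such that $\partial a_1=\lambda\eta$ and $\partial a_2=\mu\phi\eta$. One has $\partial\chi_\gq=\lambda\eta_{|\rG_\gq}$ for every $\gq$, and $\partial\det\rho=(\lambda+\mu)\phi\eta$.
\item If $\partial$ kills $\cJ$, then $\partial\chi_\gp=\mu\eta_{|\rG_\gp}$, and $\partial$ is determined by $(\lambda,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:bc}, $\partial a_1$ and $\phi^{-1}\partial a_2$ belong to $\Hom(\rG_F,K)=K\eta$. The rest of (i) follows from Lemma~\ref{lem:B} and from $\det\rho=a_1a_2-bc$. If $\partial$ also kills $y\bB$, then $\partial\chi_\gp=\partial a_2$ on $\rG_\gp$ by \eqref{eq:p}. So $(\lambda,\mu)$ determines $\partial\tr\rho$ and all the $\partial\chi_v$, and \eqref{eq:vanish} applies.
\end{proof}

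\subsection{The Segre cone and the failure of factoriality}
The affine cone over $\mathbf{P}^{r-1}\times\mathbf{P}^{s-1}$, that is, the variety of $r\times s$ matrices of rank at most one, is defined by the $2\times2$ minors. It is normal and Cohen--Macaulay of dimension $r+s-1$, and smooth outside the origin \cite[\S7.3]{BH}. By excellence these properties pass to completions. Hence $R_{r,s}$ is a Cohen--Macaulay normal domain of dimension $r+s+1$, regular at every prime which does not contain all the $Z_{ij}$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
As $d_\gp<d$, we have $r+s=d$. Choose generators $b_1,\dots,b_r$ of $\bB$ and $c_1,\dots,c_s$ of $\bD$. The products $z_{ij}=b_ic_j\in\gm$ generate $\cJ$ and satisfy $z_{ij}z_{kl}=z_{il}z_{kj}$. By Lemma~\ref{lem:tangent}(ii), $\gm/(\cJ+\gm^2)$ has dimension at most two. So $\gm$ is generated by the $z_{ij}$ and two more elements, and we obtain a surjection
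\[
R_{r,s}\twoheadrightarrow\widehat\cT,\qquad Z_{ij}\mapsto z_{ij}.
\]
Its source is a domain of dimension $d+1$ and its target has dimension $d+1$. It is therefore an isomorphism.

It follows by faithful flatness that $\cT$ is Cohen--Macaulay, and regular at the primes not containing $\cJ$. Now let $\partial$ be a tangent vector killing $\cJ$ and $\ga$. Since $d_\gp<d$, a prime $\gq$ exists. By \ref{E3}, both $\partial\chi_\gq=\lambda\eta_{|\rG_\gq}$ and $\partial\chi_\gp=\mu\eta_{|\rG_\gp}$ are unramified. Thus $\lambda=\mu=0$ and $\partial=0$. This shows that $\cJ+\ga\cT=\gm$, so Lemma~\ref{lem:parallel} applies and gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(i) and (iv)]
In (i) we may assume $d>1$, as the case $d=1$ is contained in (iii). Then $r=1$ and $R_{1,s}$ is a power series ring. So $\cT$ is regular, and its quotient $\cT^{\cusp}$ by a regular sequence is a complete intersection.

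In (iv) we have $r,s\geqslant2$. As $\cT$ is a domain, exactly one irreducible component of $\cE$ contains $f$, and its local ring is $\cT$. The relations defining $R_{r,s}$ are quadratic, so the $z_{ij}$ are linearly independent in $\gm/\gm^2$. Therefore $z_{11}$ is irreducible and divides neither $z_{12}$ nor $z_{21}$. Yet it divides
\[
z_{12}z_{21}=z_{11}z_{22}.
\]
Hence $\cT$ is not factorial, and in particular not regular. The same argument applies after completing $\cT$ or extending $K$. Finally, if the one-dimensional ring $\cT^{\cusp}=\cT/\ga\cT$ were regular, then $\gm$ would have $d+1$ generators and $\cT$ would be regular.
\end{proof}

\subsection{Ramification of the weight maps}\label{sec:etale}
It remains to treat the cases $d_\gp\geqslant d-1$.

\begin{proof}[Proof of Theorem~\ref{thmA}(ii) and (iii)]
By Lemma~\ref{lem:D} we have $\bC\subset\gm y$. So $y$ is a unit of $\bL$, and after rescaling $e_2$ we may assume that $y=1$. Then $\bC\subset\gm$ and $\cJ=\bB\subset\gm$. In particular $\bB\bC\subset\gm^2$, and Lemma~\ref{lem:tangent}(i) attaches a pair $(\lambda,\mu)$ to every tangent vector.

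Let $V$ be the tangent space of $\cT/\ga\cT$. By \ref{E3}, it consists of the $\partial$ for which all the $\partial\chi_v$ are unramified. For $\partial\in V$ write $\partial\chi_\gp=-\nu\ord_\gp$ with $\nu\in K$. Then \eqref{eq:p} gives
\begin{equation}\label{eq:derived}
\partial b=\mu\eta+\nu\ord_\gp\qquad\text{and}\qquad\partial c=\lambda\eta+\nu\ord_\gp\qquad\text{on }\rG_\gp.
\end{equation}
Note that $\partial$ is $\cT$-linear on $\gm$. If $\lambda=\mu=0$, then $\partial$ kills $b(\rI_\gp)$, hence $\bB=\cJ$ by Lemma~\ref{lem:B}, and so $\partial=0$ by Lemma~\ref{lem:tangent}(ii). Thus $\partial\mapsto(\lambda,\mu)$ embeds $V$ in $K^2$. Its image lies on a line:
\begin{itemize}
\item If $d_\gp=d-1$, a prime $\gq$ exists, and $\partial\chi_\gq=\lambda\eta_{|\rG_\gq}$ is unramified. So $(\lambda,\mu)$ is a multiple of $(0,1)$.
\item If $d_\gp=d$, then $\rH^1(F,\psi)=\rH^1_\gp(\psi)$. Apply Proposition~\ref{prop:coh}(iii) to the cocycles $\partial c$ and $\phi^{-1}\partial b$ of \eqref{eq:ribet}. By \eqref{eq:derived} we get $\lambda\sL(\phi)=\nu=\mu\sL(\phi^{-1})$. So $(\lambda,\mu)$ is a multiple of $(\sL(\phi^{-1}),\sL(\phi))$, this vector being non-zero by Lemma~\ref{lem:baker}.
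\end{itemize}

Hence $\dim V\leqslant1$. As $\ga$ has $d$ generators,
\[
d+1=\dim\cT\leqslant\dim_K\gm/\gm^2\leqslant d+\dim V\leqslant d+1.
\]
Therefore $\cT$ is regular, $V$ maps onto the line just described, and $\cT/\ga\cT$ is a discrete valuation ring. The latter equals $\cT^{\cusp}$ by Lemma~\ref{lem:parallel}. So $\cE$ and $\cC_{\cusp}$ are smooth at $f$.

Near $f$, each of $\kappa$ and $\sw$ is now a map between smooth spaces of equal dimension, and so it is \'etale exactly when its differential is injective. By \ref{E3} and Lemma~\ref{lem:tangent}(i), both differentials have kernel $\{\partial\in V:\lambda+\mu=0\}$. If $d_\gp=d-1$, this kernel is zero. If $d_\gp=d$, it is zero if and only if $\sL(\phi)+\sL(\phi^{-1})\ne0$.
\end{proof}

\end{document}
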